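\documentclass[10pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}

\title{A comparison approach to sublinear elliptic equations\\ with a sharp change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorem of Clapp, Salda\~na and Schiera on the equation
\[
-\Delta u=Q_\Omega|u|^{p-2}u\quad\text{in }\rn,\qquad N\ge3,\quad 1\le p<2,
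\]
where $Q_\Omega$ equals $1$ in a smooth bounded open set $\Omega$ and $-1$ elsewhere. The theorem concerns the uniqueness of the nonnegative ground state, the supports of solutions, and the existence of two kinds of nodal solutions. Our proof rests on one observation: if $u$ is a subsolution and $v\ge0$ is a supersolution which is positive on $\overline\Omega$, then $(u^{2-p}-v^{2-p})^{1/(2-p)}$ is subharmonic where $u>v$. We need no spectral theory, no limit problem at $p=2$ and, even for the sign nonlinearity $p=1$, no nonsmooth critical point theory. The proof also shows that the radius of the support of the ground state has exact order $1/(2-p)$ as $p\to2^-$.

\medskip

\noindent\textbf{Mathematics Subject Classification:} 35J61, 35B51 (primary); 35A02, 35J20, 35B40 (secondary).

\medskip

\noindent\textbf{Keywords:} Indefinite sublinear equations, comparison principle, compact support, nodal solutions.
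\end{abstract}

\section{Introduction}

Fix $N\ge3$, an exponent $p\in[1,2)$, and a nonempty bounded open set $\Omega\subset\rn$ with smooth boundary, which may have several components. We consider the problem
\begin{equation}\label{P}
-\Delta u=Q_\Omega\,f(u),\qquad u\in X^p:=D^{1,2}(\rn)\cap L^p(\rn),
\end{equation}
where
\[
Q_\Omega:=\chi_\Omega-\chi_{\rn\smallsetminus\Omega},\qquad f(t):=|t|^{p-2}t\ \text{ for }t\ne0,\qquad f(0):=0.
\]
Thus $f=\sgn$ when $p=1$. The equation is understood in the sense of distributions, and its energy is
\[
I(u):=\frac12\int_{\rn}|\nabla u|^2-\frac1p\int_{\rn}Q_\Omega|u|^p .
\]
A \emph{ground state} is a solution of least energy, and a solution is \emph{nodal} if it changes sign.

Sublinear equations with a sign-changing weight describe steady states of degenerate diffusion models for populations. Their nonnegative solutions can vanish on open sets, which makes uniqueness a delicate matter; see \cite{Spruck,Schatzman,BPT,AL,BR} and the survey \cite{KRU}. Nodal solutions of sublinear Dirichlet problems without a weight were studied by Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite{BMPTW}. For \eqref{P}, the following result was proved by Clapp, Salda\~na and Schiera \cite[Theorem 1.1]{CSS}.

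\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item There is exactly one nonnegative ground state $w_p$ of \eqref{P}. It is positive on $\overline\Omega$.
\item Every solution of \eqref{P} is compactly supported, and $\supp w_p$ contains any given ball once $p$ is close enough to $2$. There are $p_0=p_0(\Omega)\in(1,2)$ and numbers $r_p>0$, for $p\in(p_0,2)$, such that $r_p\to\infty$ as $p\to2^-$ and
\[
\partial\{w_p>0\}\subset\{x\in\rn: r_p\le|x|\le r_p+2R\}\qquad\text{whenever }\Omega\subset B_R(0).
\]
\item Let $\Gamma$ be the set of continuous paths $\sigma:[0,1]\to X^p$ from $-w_p$ to $w_p$. For connected $\Omega$, each of the levels
\[
c_{mp}:=\inf_{\sigma\in\Gamma}\max_{t\in[0,1]}I(\sigma(t)),\qquad
c_{nod}:=\inf\{I(u):u\text{ is a nodal solution of \eqref{P}}\}
\]
is the energy of a nodal solution. There are dumbbell domains for which $c_{nod}<c_{mp}$.
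\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof in \cite{CSS}, which is the only one we know of, uses a different tool for each assertion. Uniqueness comes from hidden convexity and a generalized Picone inequality. The growth of the support comes from the convergence of normalized ground states to a principal eigenfunction in $\rn$, established in \cite{CMSS}, and its shape from polarization. The nodal solutions require the minimax characterization of the second Dirichlet eigenvalue, a Palais--Smale analysis in $X^p$ and Ekeland's principle. Most steps are carried out a second time for $p=1$, where generalized gradients and a nonsmooth mountain pass theorem enter.

Here the central step is a comparison principle, Proposition~\ref{prop:comp}. It holds because the function $(s^{2-p}-t^{2-p})^{1/(2-p)}$ is convex and because the weight cancels when the chain rule is applied to it. Uniqueness follows at once, and so does the bound $|u|\le w_p$ for every solution $u$. Comparison with one explicit family of functions then gives both the compactness and the growth of the support, in the quantitative form
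\begin{equation}\label{rate}
\frac{a}{4N(2-p)}-|x_0|\ \le\ r_p\ \le\ \frac{4R}{2-p}\qquad\text{if }B_a(x_0)\subset\Omega\subset B_R(0).
\end{equation}
No rate is given in \cite{CSS}. The bound $|u|\le w_p$ also allows us to look for nodal solutions in a fixed ball. There $I$ is a uniform limit of smooth functionals, so the classical mountain pass theorem covers all $p\in[1,2)$ at once. Finally, every path in $\Gamma$ contains a function with zero mean on a prescribed open subset of $\Omega$. This gives both the mountain pass geometry and the gap $c_{nod}<c_{mp}$.

Several ideas come from earlier work. The substitution $u\mapsto u^{2-p}$ is a classical route to uniqueness for such equations \cite{Spruck,BPT,BK}. As explained in \cite[Section 2]{KRU}, one applies the maximum principle to $u^{2-p}-v^{2-p}$, and additional work is needed when the solutions have zeros. Our variant, which we have not seen elsewhere, is to raise this difference to the power $1/(2-p)$; this removes the singular first order term. The barriers are modifications of the usual dead core profile, which \cite{CSS} uses for the upper bound. Explicit subsolutions for nearly linear indefinite problems were built by Godoy and Kaufmann; see again \cite[Section 2]{KRU}. The use of reflections for the shape of the support is from \cite{CSS}, where it is credited to T.~Weth. We use it in the form of Aleksandrov's reflection principle, familiar from the porous medium equation \cite{V}.

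The plan of Section~\ref{sec:nod} is that of \cite{BMPTW,CSS}: a mountain pass between $\pm w_p$, then compactness of the set of nodal solutions, then a local minimizer in a dumbbell. The last idea goes back to Matano \cite{M}. Analogues of the bound $|u|\le w_p$ and of our truncation of paths appear in \cite{BMPTW}. The existence and positivity of a minimizer, and the use of fact (B) below, are as in \cite{CSS}.

\medskip

Section~\ref{sec:vs} lists the textbook facts that we use and deals with minimizers. Section~\ref{sec:gs} contains the comparison principle and its consequences for the ground state. Nodal solutions are the subject of Section~\ref{sec:nod}, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{The variational framework}\label{sec:vs}

We write $Q:=Q_\Omega$, $\|u\|:=(\int_{\rn}|\nabla u|^2)^{1/2}$ and $2^*:=\frac{2N}{N-2}$, and we fix $q\in(N,\infty)$, so that $W^{2,q}_{loc}\subset\cC^1$. The norm of $X^p$ is $\|u\|+\|u\|_{L^p}$. Note that $f$ is odd and nondecreasing, and that $|f(t)|\le1+|t|$.

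Apart from the basic theory of Sobolev spaces and of subharmonic functions (maximum principles and Hopf's lemma), we use only the following three facts.

\begin{itemize}
\item[(A)] If $u\in H^1_{loc}(\rn)$ and $\Delta u$ is a function with $|\Delta u|\le1+|u|$, then $u\in W^{2,q}_{loc}(\rn)$. If $B$ is a ball and $u\in H^1_0(B)$ satisfies the same inequality in $B$, then $\|u\|_{W^{2,q}(B)}\le C(B,q)(1+\|u\|)$. This is the usual bootstrap of the Calder\'on--Zygmund estimates \cite[Chapter 9]{GT}. In particular, solutions of \eqref{P} belong to $W^{2,q}_{loc}(\rn)$.

\item[(B)] If $u\in W^{2,q}_{loc}$, then $\Delta u=0$ a.e.\ in $\{u=0\}$, by \cite[Lemma 7.7]{GT} applied twice. For such $u$, the equation $-\Delta u=Qf(u)$ therefore holds automatically a.e.\ in $\{u=0\}$.

\item[(C)] Let $J$ be a $\cC^1$ functional on a Hilbert space satisfying the Palais--Smale condition, and let $c$ be the infimum of $\max J\circ\sigma$ over all paths $\sigma$ joining two given points $e_0,e_1$. If $c>\max\{J(e_0),J(e_1)\}$, then $c$ is a critical value of $J$. This is the mountain pass theorem \cite{AR}, \cite[Theorem 2.9]{W}.
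\end{itemize}

The inequalities of H\"older and Sobolev give $C_0=C_0(N,p)$ such that
\begin{equation}\label{sob}
\int_E|u|^p\le C_0|E|^{1-p/2^*}\|u\|^p
\end{equation}
for $u\in X^p$ and $|E|<\infty$. Hence
\begin{equation}\label{coer}
I(u)\ge\frac12\|u\|^2-\frac{C_0}{p}|\Omega|^{1-p/2^*}\|u\|^p+\frac1p\int_{\rn\smallsetminus\Omega}|u|^p .
\end{equation}

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[$(i)$] $I$ attains its infimum on every nonempty set $M\subset X^p$ which is closed in $X^p$ with respect to $L^1_{loc}$ convergence.
\item[$(ii)$] Every local minimizer of $I$ in $X^p$ solves \eqref{P}.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: By \eqref{sob} and \eqref{coer}, a minimizing sequence is bounded in $X^p$. A subsequence converges weakly in $D^{1,2}(\rn)$, in $L^p_{loc}$ and a.e. By Fatou's lemma the limit lies in $X^p$, hence in $M$. It is a minimizer, because along the subsequence $\int_\Omega|u|^p$ is continuous, while $\|u\|^2$ and $\int_{\rn\smallsetminus\Omega}|u|^p$ are lower semicontinuous.

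$(ii)$: Let $u$ be a local minimizer, and put $L(\vp):=\int_{\rn}(\nabla u\cdot\nabla\vp-Qf(u)\vp)$ for $\vp\in\cC_c^\infty(\rn)$. If $p>1$, then $L(\vp)$ is the derivative of $I(u+t\vp)$ at $t=0$, so it vanishes. If $p=1$, the right derivative is $L(\vp)-\int_{\{u=0\}}Q|\vp|$. It is nonnegative for both $\vp$ and $-\vp$, so
\begin{equation}\label{L}
|L(\vp)|\le\int_{\{u=0\}}|\vp|.
\end{equation}
By duality, $-\Delta u=Qf(u)+g$ for a function $g$ with $|g|\le\chi_{\{u=0\}}$. Then $u\in W^{2,q}_{loc}(\rn)$ by (A), and $g=0$ by (B).
\end{proof}

\begin{remark}
For $p=1$, the level $c_{nod}$ is defined in \cite{CSS} through critical points in the sense of Clarke. These are the $u\in X^1$ such that $I^\circ(u;\vp):=\limsup_{v\to u,\,t\to0^+}t^{-1}(I(v+t\vp)-I(v))\ge0$ for all $\vp\in X^1$. They are exactly the solutions, so the two definitions agree. Indeed, the choice $v=u-t\vp/2$ and Fatou's lemma give, respectively, the two inequalities
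\[
L(\vp)\le I^\circ(u;\vp)\le L(\vp)+\int_{\{u=0\}}|\vp|\qquad\text{for }\vp\in X^1.
\]
By the first one and the density of $\cC_c^\infty(\rn)$ in $X^1$, solutions are critical. By the second one, critical points satisfy \eqref{L} and hence are solutions. This remark is not used below.
\end{remark}

\section{The ground state and the supports of solutions}\label{sec:gs}

\subsection{A comparison principle}

We call $u\in\cC(\rn)\cap L^p(\rn)$ a \emph{subsolution} if, in the open set $\{u>0\}$, it is of class $W^{2,q}_{loc}$ and $-\Delta u\le Qf(u)$ a.e. We call $v\in W^{2,q}_{loc}(\rn)$ a \emph{supersolution} if $v\ge0$ and $-\Delta v\ge Qf(v)$ a.e.\ in $\rn$.

\begin{proposition}\label{prop:comp}
If $u$ is a subsolution and $v$ is a supersolution with $v>0$ on $\overline\Omega$, then $u\le v$ in $\rn$.
\end{proposition}

\begin{proof}
Let $\Phi(s,t):=(s^{2-p}-t^{2-p})^{1/(2-p)}$ for $s\ge t\ge0$. For $s>t>0$ we have
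\[
\Phi_s=(\Phi/s)^{p-1},\qquad\Phi_t=-(\Phi/t)^{p-1}.
\]
Since $\Phi/s=\Phi(1,t/s)$ increases with $s$, we get $\Phi_{ss}\ge0$. Since $\Phi_s$ and $\Phi_t$ are homogeneous of degree zero, $\Phi_{st}=-\frac st\Phi_{ss}$ and $\Phi_{tt}=\frac{s^2}{t^2}\Phi_{ss}$. So the Hessian of $\Phi$ is positive semidefinite for $s>t>0$.

Set $h:=\Phi(u,v)$ in $A:=\{u>v\}$ and $h:=0$ elsewhere. Then $h$ is continuous and $0\le h\le|u|$. We claim that $h$ is subharmonic in $A$. For $\eps\ge0$, consider $h_\eps:=\Phi(u,v+\eps)$ in the open set $A_\eps:=\{u>v+\eps>0\}$. The chain rule gives, a.e.\ in $A_\eps$,
\begin{equation}\label{key}
\Delta h_\eps\ \ge\ h_\eps^{p-1}\left(\frac{\Delta u}{f(u)}-\frac{\Delta v}{f(v+\eps)}\right)\ \ge\ -Q\,h_\eps^{p-1}\left(1-\frac{f(v)}{f(v+\eps)}\right).
\end{equation}
For $\eps=0$ the right-hand side vanishes, so $h$ is subharmonic in $A\cap\{v>0\}$. For $\eps>0$ it is nonnegative outside $\Omega$. Each compact subset of $A$ lies in $A_\eps$ for small $\eps>0$, and $h_\eps\to h$ uniformly on it, so $h$ is also subharmonic in $A\smallsetminus\overline\Omega$. These two open sets cover $A$ because $v>0$ on $\overline\Omega$, and the claim is proved.

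At the zeros of $h$ the sub-mean value inequality is trivial. Thus $h$ is a nonnegative subharmonic function in $\rn$ which belongs to $L^p(\rn)$. Averaging over large balls gives $h\equiv0$, that is, $A=\emptyset$.
\end{proof}

\subsection{Existence and uniqueness of the ground state}

\begin{lemma}\label{lem:pos}
If $u\ge0$ solves \eqref{P} and $\omega$ is a component of $\Omega$, then $u\equiv0$ in $\omega$ or $u>0$ on $\overline\omega$.
\end{lemma}

\begin{proof}
The function $u$ is superharmonic in $\omega$, so it is either zero or positive there. In the second case, Hopf's lemma gives $\nabla u\ne0$ at any zero of $u$ on $\partial\omega$. But such a zero would be a minimum point of $u\in\cC^1(\rn)$.
\end{proof}

Set $\mu:=\min_{X^p}I$. By Lemma~\ref{lem:min}, this minimum exists, and the ground states are exactly the minimizers of $I$.

\begin{theorem}\label{thm:gs}
Exactly one nonnegative solution $w=w_p$ of \eqref{P} is positive in $\Omega$. Moreover,
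\begin{itemize}
\item[$(i)$] $w>0$ on $\overline\Omega$, $I(w)=\mu<0$, and every minimizer $u$ of $I$ satisfies $|u|=w$;
\item[$(ii)$] every solution $u$ of \eqref{P} satisfies $|u|\le w$.
\end{itemize}
\end{theorem}

\begin{proof}
A nonnegative solution which is positive in $\Omega$ is positive on $\overline\Omega$ by Lemma~\ref{lem:pos}. By Proposition~\ref{prop:comp}, there is at most one.

Since $p<2$, every nonzero $\psi\in\cC_c^\infty(\Omega)$ satisfies $I(t\psi)<0$ for small $t>0$. Hence $\mu<0$. Let $u$ be a minimizer. Then $|u|$ is a minimizer too, and thus a solution. If it vanished in a component $\omega$ of $\Omega$, then taking $\psi$ supported in $\omega$ would give $I(|u|+t\psi)=\mu+I(t\psi)<\mu$. So $|u|>0$ in $\Omega$ by Lemma~\ref{lem:pos}. This proves the existence of $w$ and $(i)$. For $(ii)$, apply Proposition~\ref{prop:comp} to $\pm u$ and $w$.
\end{proof}

\subsection{The size of the support}

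\begin{proposition}\label{prop:size}
If $B_a(x_0)\subset\Omega\subset B_R(0)$, then
\[
B_{\frac{a}{4N(2-p)}}(x_0)\ \subset\ \{w>0\}\ \subset\ B_{\frac{4R}{2-p}}(0).
\]
\end{proposition}

\begin{proof}
Let $m:=\frac2{2-p}$, so that $m\ge2$ and $m(p-1)=m-2$. For $y\in\rn$ and $b,\rho,\lambda>0$ put
\[
d(x):=\sqrt{b^2+|x-y|^2},\qquad z:=\big(\lambda\max\{\rho-d,0\}\big)^m\in\cC^{1,1}(\rn).
\]
In the set $\{z>0\}=\{d<\rho\}$ we compute
\[
-\Delta z=m\lambda^2\,G\,f(z),\qquad\text{where}\quad G:=(\rho-d)\Delta d-(m-1)|\nabla d|^2 .
\]
Here $|\nabla d|=|x-y|/d\le1$ and $\Delta d=(N-|\nabla d|^2)/d$, so that $2/d\le\Delta d\le N/b$.

\emph{Upper bound.} Take $y=0$, $b=R$, $\rho=2mR$ and $m\lambda^2=\frac1{m-1}$. Then $G\ge-(m-1)$ in $\{z>0\}$. On $\overline\Omega$ we have $d\le2R$, hence $z>0$ and $G\ge2(\rho/d-1)-(m-1)\ge m-1$. Thus $m\lambda^2G\ge Q$ in $\{z>0\}$ and, in view of (B), $z$ is a supersolution. Proposition~\ref{prop:comp} gives $w\le z$, and $z(x)=0$ for $|x|\ge2mR=\frac{4R}{2-p}$.

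\emph{Lower bound.} Take $y=x_0$, $b=a$, $\rho=a+\frac{(m-1)a}{4N}$ and $m\lambda^2=\frac4{m-1}$. In $\{z>0\}$ we have $(\rho-d)\Delta d\le(\rho-a)\frac Na=\frac{m-1}4$, and therefore $m\lambda^2G\le1-4|\nabla d|^2$. Outside $\Omega$ we have $|x-x_0|\ge a$, hence $|\nabla d|^2\ge\frac12$. Thus $m\lambda^2G\le Q$ in $\{z>0\}$, and $z$ is a subsolution. Proposition~\ref{prop:comp} gives $w\ge z$. Finally, $z(x)>0$ for $|x-x_0|<\frac{a}{4N(2-p)}$, because $d\le a+|x-x_0|$ and $m-1\ge\frac1{2-p}$.
\end{proof}

\subsection{The shape of the support}

\begin{proposition}\label{prop:shape}
Let $r_p:=\min\{|x|:w(x)=0\}$. If $\Omega\subset B_R(0)$, then $w(y)=0$ whenever $|y|\ge r_p+2R$.
\end{proposition}

\begin{proof}
Choose a zero $x$ of $w$ with $|x|=r_p$, and consider the half-space $H:=\{\xi:|\xi-y|<|\xi-x|\}$. Every $\xi\in H$ satisfies
\[
|y|^2-|x|^2<2\xi\cdot(y-x)\le2|\xi|\,(|y|+|x|),
\]
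so $|\xi|>R$. Hence $\Delta w=f(w)$ in $H$. The reflection $\tilde w$ of $w$ across $\partial H$ satisfies $\Delta\tilde w\le f(\tilde w)$ in $\rn$. As $f$ is nondecreasing, $w-\tilde w$ is subharmonic in the bounded open set $H\cap\{w>\tilde w\}$. It vanishes on the boundary of this set, which must therefore be empty. Since $y\in H$, we get $w(y)\le\tilde w(y)=w(x)=0$.
\end{proof}

\section{Sign-changing solutions}\label{sec:nod}

Throughout this section $\Omega$ is connected. Nodal solutions will be recognized by the following criterion.

\begin{lemma}\label{lem:sign}
The only solutions of \eqref{P} that do not change sign in $\Omega$ are $0$, $w$ and $-w$.
\end{lemma}

\begin{proof}
Let $u$ be a solution with $u\ge0$ in $\Omega$. The open set $\{u<0\}$ is bounded, since $|u|\le w$, and $u$ is superharmonic there. So this set is empty, and $u\ge0$ in $\rn$. By Lemma~\ref{lem:pos}, either $u>0$ in $\Omega$, and then $u=w$, or $u\equiv0$ in $\Omega$. In the latter case the first step also applies to $-u$, and $u=0$. If $u\le0$ in $\Omega$, we argue with $-u$.
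\end{proof}

\subsection{A solution at the mountain pass level}

\begin{lemma}\label{lem:level}
$\mu<c_{mp}<0$.
\end{lemma}

\begin{proof}
Every path in $\Gamma$ meets the hyperplane $\{u\in X^p:\int_\Omega u=0\}$, on which $I$ attains its infimum by Lemma~\ref{lem:min}. The global minimizers of $I$ are continuous and have no zeros in $\Omega$, so none of them lies in this hyperplane. Hence $c_{mp}>\mu$.

Put $K(u):=\int_{\rn}Q|u|^p$, and choose a nonzero $\psi\in\cC_c^\infty(\Omega)$ with $\int_\Omega f(w)\psi=0$. Then $K(\psi)>0$, and $K(w)>0$ because $I(w)<0$. By convexity, $|w+b\psi|^p\ge w^p+pbf(w)\psi$ in $\Omega$, so $K(w+b\psi)\ge K(w)$ for all $b\in\mathbb R$. By homogeneity, $K>0$ on the compact arc
\[
\gamma:=\{(\cos\theta)w+(\sin\theta)\psi:0\le\theta\le\pi\}.
\]
Since $I(\tau u)=\frac{\tau^2}2\|u\|^2-\frac{\tau^p}pK(u)$, we have $I<0$ on $\tau\gamma$ for some small $\tau\in(0,1)$. Moreover, $I(\pm tw)\le t^pI(w)<0$ for $t\in[\tau,1]$. These two segments and the arc $\tau\gamma$ form a path in $\Gamma$ along which $I<0$.
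\end{proof}

Fix an open ball $B\supset\supp w$, and regard $H^1_0(B)$ as a subspace of $X^p$ by extending its elements by zero.

\begin{lemma}\label{lem:ball}
The value of $c_{mp}$ does not change if only paths in $H^1_0(B)$ are allowed.
\end{lemma}

\begin{proof}
For $u,v\in X^p$ we have $I(\min\{u,v\})+I(\max\{u,v\})=I(u)+I(v)$. If $v=\pm w$, both terms on the left are at least $\mu=I(v)$, so both are at most $I(u)$. Therefore $Pu:=\max\{\min\{u,w\},-w\}$ satisfies $I(Pu)\le I(u)$. Since $|Pu|\le w$ and the lattice operations are continuous in $D^{1,2}(\rn)$, the map $P:X^p\to H^1_0(B)$ is continuous. It fixes $\pm w$, so any $\sigma\in\Gamma$ can be replaced by $P\circ\sigma$.
\end{proof}

For $\eps>0$ let $g_\eps(t):=t\,(t^2+\eps^2)^{(p-2)/2}$, and let $g_0:=f$. Note that $|g_\eps|\le|f|$ and $0\le tg_\eps(t)\le|t|^p$.

\begin{lemma}\label{lem:compact}
Let $0\le\eps_k\to0$, and let $u_k\in H^1_0(B)$ satisfy $-\Delta u_k=Qg_{\eps_k}(u_k)$ in $B$. Then a subsequence of $(u_k)$ converges in $\cC^1(\overline B)$, hence in $X^p$, to a solution of \eqref{P}.
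\end{lemma}

\begin{proof}
Testing with $u_k$ gives $\|u_k\|^2\le\int_\Omega|u_k|^p$, so $\|u_k\|$ is bounded by \eqref{sob}. By (A), a subsequence converges to some $u$, weakly in $W^{2,q}(B)$ and strongly in $\cC^1(\overline B)$. In $\{u\ne0\}$ we have $g_{\eps_k}(u_k)\to f(u)$ pointwise and boundedly. Thus $-\Delta u=Qf(u)$ a.e.\ in that set and, by (B), a.e.\ in $B$. Extended by zero, $u$ and $-u$ are subsolutions, so $|u|\le w$ by Proposition~\ref{prop:comp}. Hence $u$ vanishes near $\partial B$ and solves the equation in all of $\rn$.
\end{proof}

\begin{theorem}\label{thm:mp}
Problem \eqref{P} has a solution with energy $c_{mp}$, and every such solution is nodal.
\end{theorem}

\begin{proof}
For $\eps>0$ define
\[
J_\eps(u):=\frac12\|u\|^2-\frac1p\int_BQ\,(u^2+\eps^2)^{p/2},\qquad u\in H^1_0(B).
\]
Since $0\le(t^2+\eps^2)^{p/2}-|t|^p\le\eps^p$, we have $|J_\eps-I|\le\eps^p|B|$ on all of $H^1_0(B)$. The functional $J_\eps$ is coercive and of class $\cC^1$, and its gradient is the identity minus a compact map. So it satisfies the Palais--Smale condition.

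Let $c_\eps$ be the mountain pass level of $J_\eps$ between $-w$ and $w$. As $\eps\to0$, we have $c_\eps\to c_{mp}$ by Lemma~\ref{lem:ball}, while $J_\eps(\pm w)\to\mu<c_{mp}$. For small $\eps$, (C) therefore gives $u_\eps\in H^1_0(B)$ with $-\Delta u_\eps=Qg_\eps(u_\eps)$ in $B$ and $J_\eps(u_\eps)=c_\eps$. Then $I(u_\eps)\to c_{mp}$, and Lemma~\ref{lem:compact} yields a solution with energy $c_{mp}$. Any such solution differs from $0$ and $\pm w$ by Lemma~\ref{lem:level}, so it is nodal by Lemma~\ref{lem:sign}.
\end{proof}

\subsection{A nodal solution of least energy}

\begin{theorem}\label{thm:nod}
Problem \eqref{P} has a nodal solution with energy $c_{nod}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:mp} and Lemma~\ref{lem:level}, $\mu\le c_{nod}\le c_{mp}<0$. Let $u_k$ be nodal solutions with $I(u_k)\to c_{nod}$. They belong to $H^1_0(B)$ because $|u_k|\le w$. By Lemma~\ref{lem:compact} with $\eps_k=0$, a subsequence converges uniformly to a solution $u$ with $I(u)=c_{nod}$. In particular, $u\ne0$. By Lemma~\ref{lem:sign}, each $u_k$ has a zero in $\Omega$. So $u$ has a zero in $\overline\Omega$, and $u\ne\pm w$. By Lemma~\ref{lem:sign} again, $u$ is nodal.
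\end{proof}

\subsection{The two levels in a dumbbell}

Let $\Omega_0:=\omega_1\cup\omega_2$, where $\omega_i:=B_1(x_i)$ and $|x_1-x_2|>\frac8{2-p}$. The next result applies, in particular, when the two balls are joined smoothly by a sufficiently thin tube.

\begin{theorem}\label{thm:dumbbell}
There is $\delta\in(0,1)$ such that $c_{nod}<c_{mp}$ for every smooth bounded connected open set $\Omega\supset\Omega_0$ with $|\Omega\smallsetminus\Omega_0|\le\delta$.
\end{theorem}

\begin{proof}
Let $I_0$ be the energy associated with $\Omega_0$, let $\mu_0$ be its minimum, and let $v_i$ be the nonnegative ground state associated with $\omega_i$. By Proposition~\ref{prop:size}, the sets $\supp v_i\supset\omega_i$ are disjoint. Hence $v_1+v_2$ is a nonnegative solution for $\Omega_0$ which is positive in $\Omega_0$, and Theorem~\ref{thm:gs} gives
\[
\mu_0=I_0(v_1+v_2)=I_0(v_1-v_2).
\]
Put $\ell_i(u):=\int_{\omega_i}u$ and
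\[
Z:=\{u\in X^p:\ell_1(u)\,\ell_2(u)=0\},\qquad M:=\{u\in X^p:\ell_1(u)\ge0\ge\ell_2(u)\}.
\]
Lemma~\ref{lem:min}$(i)$ applies to both sets. The minimizers of $I_0$ are continuous and have no zeros in $\Omega_0$, so they do not lie in $Z$. Since $0\in Z$, it follows that $\min_ZI_0=\mu_0+2\eta\le0$ for some $\eta>0$.

Let $u\in Z$ satisfy $I(u)\le0$. As $|\Omega|\le|\Omega_0|+1$, \eqref{coer} bounds $\|u\|$ in terms of $N$ and $p$. So, by \eqref{sob},
\[
I(u)=I_0(u)-\frac2p\int_{\Omega\smallsetminus\Omega_0}|u|^p\ \ge\ \mu_0+2\eta-C(N,p)\,\delta^{1-p/2^*}\ \ge\ \mu_0+\eta,
\]
provided $\delta$ is small. Since $\mu_0+\eta<0$, the bound $I\ge\mu_0+\eta$ holds on all of $Z$. Every path in $\Gamma$ meets $Z$, so $c_{mp}\ge\mu_0+\eta$.

Now let $v$ minimize $I$ on $M$. Then $I(v)\le I(v_1-v_2)\le I_0(v_1-v_2)=\mu_0$. Hence $v\notin Z$, that is, $\ell_1(v)>0>\ell_2(v)$. Thus $v$ changes sign and is an interior point of $M$. By Lemma~\ref{lem:min}$(ii)$ it is a solution, and $c_{nod}\le I(v)\le\mu_0<c_{mp}$.
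\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Statement 1.} The ground states are the minimizers of $I$, so this is Theorem~\ref{thm:gs}$(i)$.

\emph{Statement 2.} Theorem~\ref{thm:gs}$(ii)$ and Proposition~\ref{prop:size} show that every solution has compact support. Let $r_p$ be as in Proposition~\ref{prop:shape}. Proposition~\ref{prop:size} gives \eqref{rate}. Hence $r_p\to\infty$ as $p\to2^-$, and $r_p>0$ for $p$ larger than some $p_0(\Omega)\in(1,2)$. We have $w_p>0$ in $\{|x|<r_p\}$ by the definition of $r_p$, and $w_p=0$ in $\{|x|\ge r_p+2R\}$ by Proposition~\ref{prop:shape}. This proves the remaining claims.

\emph{Statement 3.} Combine Theorems~\ref{thm:mp}, \ref{thm:nod} and~\ref{thm:dumbbell}.
\end{proof}

\end{document}
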